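\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark}{Remark}

\title{Exit problems for affine reflection groups\\ via alternating functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

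\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two formulas of Doumerc and Moriarty for the
law of the time at which a reflectable process leaves an alcove. Both follow
from one lemma, which expresses the survival probability as the mean of an
alternating functional of the path. In type $\tA_{k-1}$ with $k$ odd, the
functional is a Pfaffian whose entries are $0$, $1$ or $2$. The convergence
hypothesis in the original theorem for that case turns out to be unnecessary.
\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion started at $x\in(0,1)$, and let $T_{0,1}$ be the
time at which it leaves the interval. The method of images gives
\[
\PP_x(T_{0,1}>t)=\EE_x\big[(-1)^{\lfloor B_t\rfloor}\big].
\]
The reason is that $(-1)^{\lfloor y\rfloor}$ equals $1$ on the interval and
changes sign under reflection in any integer. A bounded functional of the
whole path with these two properties serves equally well, provided that it
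ignores what the path does before leaving the interval. In this note we use
that freedom to prove the main results of Doumerc and Moriarty \cite{DM}, who
expressed the exit probability from an alcove through exit probabilities from
simpler domains.

The best known instance concerns particles on a circle. Let $B_1,\ldots,B_k$
be independent standard Brownian motions started at
$x_1>\cdots>x_k>x_1-1$, and let $\tT$ be the first time that two of them agree
modulo $1$. As Hobson and Werner \cite{HW} noted, this is the exit time from
an alcove of type $\tA_{k-1}$. Write $[k]=\{1,\ldots,k\}$, fix $t\ge0$, and
for $i<j$ put
\begin{equation}\label{xi}
\xi_{ij}=
\begin{cases}
0&\text{if $B_i-B_j$ first leaves $(0,1)$ at $0$, by time $t$},\\
1&\text{if $B_i-B_j$ stays in $(0,1)$ throughout $[0,t]$},\\
2&\text{if $B_i-B_j$ first leaves $(0,1)$ at $1$, by time $t$}.
\end{cases}
\end{equation}

\begin{proposition}[\cite{DM}]\label{circle}
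Let $(\tilde p_{ij})$ and $(q_{ij})$ be the skew-symmetric matrices with
$\tilde p_{ij}=\PP_x(\xi_{ij}=1)$ and $q_{ij}=\EE_x[\xi_{ij}]$ for $i<j$. Then
\[
\PP_x(\tT>t)=
\begin{cases}
\Pf(\tilde p_{ij})_{i,j\in[k]}&(k\text{ even}),\\[2pt]
\sum_{l=1}^k(-1)^{l+1}\Pf(q_{ij})_{i,j\in[k]\setminus\{l\}}&(k\text{ odd}).
\end{cases}
\]
\end{proposition}

In \cite{DM} the two cases come from two theorems about general reflectable
processes, restated below as Theorems \ref{main} and \ref{odd}. The first
carries a result of Doumerc and O'Connell \cite{DO} from finite to affine
groups. Its proof treats each wall in turn, using three combinatorial lemmas
from \cite{DO}. The second is an infinite series, and its proof rearranges
conditionally convergent lattice sums, again wall by wall, with a separate
analysis for the wall that misses the origin.

We obtain both theorems from Lemma \ref{key}, which does not distinguish
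between walls. For Theorem \ref{main} we sum over a whole orbit of the group,
so that the required antisymmetry holds by construction. The cancellation is
still that of \cite{DO}, and the saving here is moderate. The larger saving is
in Theorem \ref{odd}. There the lattice sums give way to a bounded functional,
whose antisymmetry comes down to $\eta\wedge\eta=0$ for a vector $\eta$. We
also find that the series always converges, which is assumed in \cite{DM}.

Several ingredients are borrowed. Reflection at the exit time is the classical
argument, used for reflection groups by Gessel and Zeilberger \cite{GZ} and
Grabiner \cite{Gr}. Lemma \ref{signs} is from \cite{DO}, and is reproved here
by the same cancellation; for the analogous identity for Herb's
$2$-structures see \cite[\S3.1]{EMR}. Writing a sign as a Pfaffian, bordered
by ones when the size is odd, goes back to de Bruijn \cite{dB}; see also
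Stembridge \cite{St}. The weights in \eqref{xi} are read off from the entries
$q_{ij}$ of \cite{DM}, where the case $k=3$ is credited to O'Connell. The
limit \eqref{limit} for a single root is computed by reflection in
\cite[\S5.3]{DM}. References to sections of \cite{DM} follow the arXiv version.

Section \ref{geom} fixes the notation for root systems, Section \ref{results}
states the theorems, and Section \ref{proofs} proves them. The Pfaffian is
recalled in the appendix.

\section{The geometric setting}\label{geom}

\subsection{Chambers and alcoves}

Let $\Phi$ be an irreducible crystallographic root system in a Euclidean space
$V$, with Weyl group $W$, simple roots $\Delta$, positive roots $\Phi^+$ and
highest root $\widetilde\alpha$. The fundamental chamber and alcove are
\[
\cC=\{y:\ip{\alpha}{y}>0\ \ \forall\alpha\in\Phi^+\},\qquad
\cA=\{y:0<\ip{\alpha}{y}<1\ \ \forall\alpha\in\Phi^+\}.
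\]

\subsection{Affine roots}

We regard $\la=(\alpha,n)\in\Phi_a=\Phi\times\Z$ as the function
$\la(y)=\ip{\alpha}{y}-n$, and identify $\alpha$ with $(\alpha,0)$. Let
$s_\la$ be the orthogonal reflection in the hyperplane $\{\la=0\}$. These
reflections generate the affine Weyl group $W_a$, which is also generated by
$W$ and the translations by the coroot lattice $L$. It acts on roots by
$w\la=\la\circ w^{-1}$, and $\ep(w)$ denotes the determinant of the linear
part of $w$. Two affine roots are orthogonal if their linear parts are, and in
that case the reflection in one fixes the other. Let $\Phi_a^+$ be the set of
affine roots that are positive on $\cA$, and let
$\Delta_a=\Delta\cup\{(-\widetilde\alpha,-1)\}$.

As in \cite{DM}, the symbols $(\cW,\phi,\phi^+,\delta,F)$ stand for either
$(W,\Phi,\Phi^+,\Delta,\cC)$ or $(W_a,\Phi_a,\Phi_a^+,\Delta_a,\cA)$. In both
cases $F=\{y:\la(y)>0\ \forall\la\in\delta\}$, the roots in $\phi^+$ are
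positive on $F$, and the other roots are negative on $F$. We need two textbook
facts \cite[Chapters 1 and 4]{Hu}:
\begin{itemize}
\item[(F1)] the sets $w\overline F$, $w\in\cW$, cover $V$;
\item[(F2)] if $\la\in\delta$, then $s_\la$ permutes $\phi^+\setminus\{\la\}$.
\end{itemize}

\subsection{Type $A_{k-1}$}

Here $V$ is $\R^k$ or its hyperplane $\sum_iy_i=0$, the group $W$ permutes the
coordinates, $\Phi^+=\{e_i-e_j:i<j\}$, $\Delta=\{e_i-e_{i+1}:i<k\}$ and
$L=\{d\in\Z^k:\sum_id_i=0\}$. The alcove is $\{y_1>\cdots>y_k>y_1-1\}$.

\section{Background and main results}\label{results}

The definitions in this section are those of \cite{DO,DM}.

\subsection{Consistency}\label{cons}

For $I\subset\phi^+$ write $\cW I=\{wI:w\in\cW\}$ and
$\cI=\{A\in\cW I:A\subset\phi^+\}$.

\begin{definition}
The set $I$ is \emph{consistent} if
\begin{itemize}
\item[(C1)] there is a set $J\subset\delta\cap I$ of mutually orthogonal roots
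such that $I$ is the only member of $\cI$ containing $J$;
\item[(C2)] $\ep(w)=1$ whenever $wI=I$;
\item[(C3)] $\cI$ is finite.
\end{itemize}
\end{definition}

By (C2), the rule $\ep_{wI}=\ep(w)$ defines a sign on the whole orbit $\cW I$,
and $\ep_{wA}=\ep(w)\ep_A$.

For example, take the finite group of type $A_{k-1}$, let
$p=\lfloor k/2\rfloor$, and let
\begin{equation}\label{typeA}
I=\{e_1-e_2,\ e_3-e_4,\ \ldots,\ e_{2p-1}-e_{2p}\}.
\end{equation}
Then (C1) holds with $J=I$, and (C3) is clear. A permutation preserving $I$
moves the ordered pairs $(1,2),\ldots,(2p-1,2p)$ as blocks, so it is even, and
(C2) holds. The members of $\cI$ are the sets
$A=\{e_{i_1}-e_{j_1},\ldots,e_{i_p}-e_{j_p}\}$ formed from $p$ disjoint pairs
$i_m<j_m$. The sign $\ep_A$ is that of the permutation
$(i_1,j_1,\ldots,i_p,j_p)$, with the unused index placed last if $k$ is odd.

\subsection{Reflectability and exit times}

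\begin{definition}
A process $X$ in $V$, with laws $(\PP_y)_{y\in V}$, is \emph{reflectable} if
it is strong Markov, has continuous paths, and the law of $wX$ under $\PP_y$
is $\PP_{wy}$ for all $w\in\cW$ and $y\in V$.
\end{definition}

For $S\subset\phi$, let $T_S$ be the first time that $\la(X)=0$ for some
$\la\in S$, and write $T_\la=T_{\{\la\}}$. If $X$ starts in $F$, then
$T_\delta$ is its exit time from $F$. In the affine case we also denote this
time by $\tT$.

\subsection{Main results}

\begin{theorem}[{\cite{DO}, \cite[\S3.4]{DM}}]\label{main}
For every consistent set $I$, reflectable process $X$, point $x\in F$ and time
$t\ge0$,
\[
\PP_x(T_\delta>t)=\sum_{A\in\cI}\ep_A\,\PP_x(T_A>t).
\]
\end{theorem}

Consistent sets for the types $\widetilde B$, $\widetilde C$, $\widetilde D$,
$\widetilde F_4$, $\widetilde G_2$, and $\tA_{k-1}$ with $k$ even, are listed
in \cite[\S4]{DM}. The second theorem covers $\tA_{k-1}$ with $k$ odd. In it,
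$\cI$ and $\ep_A$ come from the set \eqref{typeA} and the \emph{finite} group
$W$. For $A\in\cI$ let
\[
E_A=\{v\in\operatorname{Span}(A):\ip{v}{\beta}\in\Z\ \ \forall\beta\in A\},
\]
and for $v\in E_A$ let
\[
\ep^A_v=(-1)^{\#\{\beta\in A\,:\,\ip{v}{\beta}>0\}},\quad
|v|_A=\max_{\beta\in A}|\ip{v}{\beta}|,\quad
T_{A,v}=\min_{\beta\in A}T_{(\beta,\ip{v}{\beta})}.
\]
For $\beta=e_i-e_j\in\Phi^+$, define $\xi_\beta=\xi_{ij}$ by \eqref{xi}, with
$\ip{\beta}{X}$ in place of $B_i-B_j$.

\begin{theorem}\label{odd}
Let $k\ge3$ be odd and let $X$ be reflectable for the affine group of type
$\tA_{k-1}$. For $x\in\cA$ and $t\ge0$,
\begin{align}
\PP_x(\tT>t)&=\sum_{A\in\cI}\ep_A\,\EE_x\prod_{\beta\in A}\xi_\beta
\label{finite}\\
&=\sum_{A\in\cI}\ \sum_{n\ge0}\ \sum_{v\in E_A,\ |v|_A=n}
\ep_A\,\ep^A_v\,\PP_x(T_{A,v}>t).\label{series}
\end{align}
For each $A$, the series in $n$ converges.
\end{theorem}

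Formula \eqref{series} is the second theorem of \cite[\S3.4]{DM}, where
convergence is a hypothesis. Formula \eqref{finite} requires no independence;
when the factors $\xi_\beta$, $\beta\in A$, are independent it becomes the
product formula of \cite[\S3.4.1]{DM}.

\section{Proofs}\label{proofs}

\subsection{Alternating functionals}

Let $S\subset\phi$ be a finite ordered set. If $T_S<\infty$, let $\la$ be the
first root of $S$ that vanishes at $X_{T_S}$, and let $R_SX$ be the process
equal to $X$ up to time $T_S$ and to $s_\la X$ afterwards. Otherwise let
$R_SX=X$. Then
\begin{equation}\label{andre}
R_SX\text{ has the same law as }X.
\end{equation}
Indeed, given the past at time $T_S$, the root $\la$ is known and the future
has law $\PP_y$ with $y=X_{T_S}$. This law is invariant under $s_\la$ because
$s_\la y=y$.

Fix $t\ge0$. A \emph{path} is a continuous map $\ga:[0,t]\to V$, and we view a
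process as a path by restricting it to $[0,t]$. For $r\in[0,t]$, erase the
history before time $r$ by setting $\ga^r(u)=\ga(\max(u,r))$.

\begin{lemma}\label{key}
Let $G$ be a measurable real function on paths such that
\begin{itemize}
\item[(a)] $G(w\ga)=\ep(w)G(\ga)$ for all $w\in\cW$;
\item[(b)] $G(\ga)=G(\ga^r)$ whenever $0<r\le t$ and $\ga([0,r))\subset F$;
\item[(c)] $G$ is bounded on the paths that start in $F$, and equals $1$ on
those that stay in $F$.
\end{itemize}
If $X$ is reflectable and $x\in F$, then $\PP_x(T_\delta>t)=\EE_x\,G(X)$.
\end{lemma}

\begin{proof}
Put $Y=R_\delta X$ and $r=T_\delta$. If $r>t$, then $G(X)=G(Y)=1$. If
$r\le t$, both paths lie in $F$ before time $r$ and $Y^r=s_\la X^r$, so
\[
G(Y)=G(s_\la X^r)=-G(X^r)=-G(X).
\]
Hence $G(X)+G(Y)=2\cdot\one\{T_\delta>t\}$. Take expectations and use
\eqref{andre}.
\end{proof}

In both theorems, the value $1$ in condition (c) comes from the following
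identity.

\begin{lemma}[\cite{DO}]\label{signs}
If $I$ is consistent, then $\sum_{A\in\cI}\ep_A=1$.
\end{lemma}

\begin{proof}
Order $J$. For $A\in\cI\setminus\{I\}$, let $\la$ be the first element of $J$
not in $A$; it exists by (C1). By (F2), the set $s_\la A$ belongs to $\cI$ and
does not contain $\la$. As $s_\la$ fixes the other elements of $J$, we have
$J\cap s_\la A=J\cap A$. Thus $A\mapsto s_\la A$ is a sign-reversing
involution of $\cI\setminus\{I\}$, and only the term $\ep_I=1$ remains.
\end{proof}

\subsection{Theorem \ref{main}}

Sum over the whole orbit of $I$:
\[
G(\ga)=\sum_{A\in\cW I}\ep_A\,
\one\{\text{every root of $A$ is positive along $\ga$}\}.
\]
If $\ga$ starts in $\overline F$, only the sets $A\in\cI$ contribute, since a
root outside $\phi^+$ is nonpositive on $\overline F$. Replacing $(A,\ga)$ by
$(wA,w\ga)$ keeps the indicator and multiplies the sign by $\ep(w)$. With
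(F1), this shows that the sum has at most $\#\cI$ nonzero terms for every
$\ga$, and that (a) holds.

In (b), both $\ga$ and $\ga^r$ start in $\overline F$, so both sums run over
$\cI$. They agree term by term, because the roots of $\phi^+$ are positive on
$\ga([0,r))$. Condition (c) follows from Lemma \ref{signs}. Finally, by
continuity of paths, $G(X)=\sum_{A\in\cI}\ep_A\one\{T_A>t\}$ under $\PP_x$,
and Lemma \ref{key} gives the theorem.\qed

\subsection{Theorem \ref{odd}}\label{oddproof}

\paragraph{The finite formula.}
We extend $\xi_{ij}$ to all paths $\ga$ and all $i\ne j$. Let $y$ be the value
of $\ga_i-\ga_j$ at the first time it is an integer, or at time $t$ if there
is no such time, and put
\[
\xi_{ij}(\ga)=\lfloor y\rfloor+\lceil y\rceil .
\]
For $i<j$ and $\ga(0)\in\cA$ this agrees with \eqref{xi}. Directly from the
definition,
\begin{equation}\label{rules}
\xi_{ji}=-\xi_{ij},\qquad
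\xi_{ij}(\ga+d)=\xi_{ij}(\ga)+2(d_i-d_j)\quad(d\in L),
\end{equation}
and permuting the coordinates of $\ga$ permutes the indices. Let
\[
G(\ga)=\sum_{A\in\cI}\ep_A\prod_{e_i-e_j\in A}\xi_{ij}(\ga).
\]
No difference $y_i-y_j$ is an integer on $\cA$, so each $\xi_{ij}$ satisfies
(b), and hence so does $G$. Condition (c) follows from \eqref{xi} and Lemma
\ref{signs}.

To check (a), write $k=2p+1$ and work in the exterior algebra of $\R^k$, with
\[
\omega=\sum_{i<j}\xi_{ij}(\ga)\,e_i\wedge e_j,\qquad \eta=e_1+\cdots+e_k .
\]
Expanding, and using the description of $\ep_A$ in Section \ref{cons}, we get
\begin{equation}\label{wedge}
\omega^{\wedge p}\wedge\eta=p!\;G(\ga)\;e_1\wedge\cdots\wedge e_k .
\end{equation}
Applying a permutation $w$ to $\ga$ replaces $\omega$ by $w\omega$. Since
$w\eta=\eta$, it multiplies \eqref{wedge} by $\det w$. Translating $\ga$ by
$d\in L$ replaces $\omega$ by $\omega+2\,d\wedge\eta$, by \eqref{rules}. Since
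$\eta\wedge\eta=0$, it leaves \eqref{wedge} unchanged. These maps generate
$W_a$, so (a) holds, and Lemma \ref{key} gives \eqref{finite}.

\paragraph{The series.}
It remains to show that, for each $A\in\cI$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\ \sum_{v\in E_A,\ |v|_A\le N}\ep^A_v\,\PP_x(T_{A,v}>t)
=\EE_x\prod_{\beta\in A}\xi_\beta .
\end{equation}
For $\beta\in A$ and $N\ge2$ put
\[
a_\beta(n)=\one\{T_{(\beta,n)}>t\},\qquad
h_\beta=\sum_{n=-N}^{0}a_\beta(n)-\sum_{n=1}^{N}a_\beta(n).
\]
The map $v\mapsto(\ip{v}{\beta})_{\beta\in A}$ is a bijection from $E_A$ to
$\Z^A$, so the sum in \eqref{limit} equals $\EE_x\prod_{\beta\in A}h_\beta$.

Let $R_\beta=R_S$ with $S=\{(\beta,0),(\beta,1)\}$, and let
$\bar h_\beta=\frac12\big(h_\beta(X)+h_\beta(R_\beta X)\big)$. Both $h_\beta$
and $\bar h_\beta$ depend only on the process $\ip{\beta}{X}$. The map
$R_\beta$ preserves the law of $X$ by \eqref{andre}, and does not change
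$\ip{\beta'}{X}$ for the other roots $\beta'\in A$, which are orthogonal to
$\beta$. We may therefore replace the factors one at a time:
\[
\EE_x\prod_{\beta\in A}h_\beta=\EE_x\prod_{\beta\in A}\bar h_\beta .
\]

If $\xi_\beta=1$, every $a_\beta(n)$ equals $1$ for both $X$ and $R_\beta X$,
so $\bar h_\beta=1$. Otherwise $\ip{\beta}{X}$ leaves $(0,1)$ by time $t$, at
a point $m\in\{0,1\}$, having visited no other integer before. Then
$a_\beta(m)=0$, and $R_\beta$ exchanges $a_\beta(n)$ with $a_\beta(2m-n)$.
Cancelling terms gives
\[
\bar h_\beta=
\begin{cases}
0&(m=0),\\
\frac12\big(a_\beta(-N)+a_\beta(1-N)+a_\beta(N+1)+a_\beta(N+2)\big)&(m=1).
\end{cases}
\]
In all cases $0\le\bar h_\beta\le2$. Since $X$ is bounded on $[0,t]$, almost
surely $\bar h_\beta=\xi_\beta$ for all large $N$. Bounded convergence gives
\eqref{limit}, and hence \eqref{series}.\qed

\begin{remark}
The argument in \cite[\S5.2]{DM} appeals to the decay, as $|v|_A\to\infty$, of
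probabilities of the form $\PP_x(T_{A,v}\le t,\ \tT=T_\la\le t)$. For $k\ge5$
these need not tend to zero, since one coordinate of $v$ can stay fixed while
another grows. Averaging each factor separately avoids the need for any tail
estimate.
\end{remark}

\subsection{Proposition \ref{circle}}

The process $X=(B_1,\ldots,B_k)$ is reflectable. For each $A\in\cI$, the
variables $\xi_\beta$, $\beta\in A$, are independent, since they involve
disjoint pairs of particles. For odd $k$ the result is therefore
\eqref{finite}, rewritten using \eqref{pf}.

For even $k$, take $G=\Pf\big(\sin(\pi\xi_{ij}/2)\big)$, with $\xi_{ij}$ as in
Section \ref{oddproof}. A permutation of the coordinates multiplies $G$ by its
sign. By \eqref{rules}, translation by $d\in L$ multiplies the $(i,j)$ entry
by $(-1)^{d_i+d_j}$, and so multiplies $G$ by $(-1)^{d_1+\cdots+d_k}=1$. Thus
(a) holds, and (b) and (c) hold as before. Under $\PP_x$ we have
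$\sin(\pi\xi_{ij}/2)=\one\{\xi_{ij}=1\}$ for $i<j$, so Lemma \ref{key},
\eqref{pf} and independence finish the proof.\qed

\section{Appendix: the Pfaffian}

Let $(z_{ij})_{i,j\in[k]}$ be skew-symmetric, and put
$\omega=\sum_{i<j}z_{ij}\,e_i\wedge e_j$. For $k=2p$ the Pfaffian is defined by
$\omega^{\wedge p}=p!\,\Pf(z_{ij})\,e_1\wedge\cdots\wedge e_k$. In particular,
permuting the indices multiplies it by the sign of the permutation. Expanding
$\omega^{\wedge p}$ when $k=2p$, and $\omega^{\wedge p}\wedge\eta$ when
$k=2p+1$, gives
\begin{equation}\label{pf}
\sum_{A\in\cI}\ep_A\prod_{e_i-e_j\in A}z_{ij}=
\begin{cases}
\Pf(z_{ij})_{i,j\in[k]}&(k\text{ even}),\\[2pt]
\sum_{l=1}^k(-1)^{l+1}\Pf(z_{ij})_{i,j\in[k]\setminus\{l\}}&(k\text{ odd}),
\end{cases}
\end{equation}
where $\cI$ is the family associated with \eqref{typeA}.

\end{document}
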